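\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[mathcal]{euscript}
\usepackage{amssymb}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]

\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]

\newcommand{\mc}{{\mathbb C}}
\newcommand{\hil}{\mathcal{H}}
\newcommand{\Sp}{\mathcal{S}_p}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\num}{\operatorname{Num}}
\newcommand{\Ker}{\operatorname{Ker}}

\begin{document}

\title[A reflection proof of an eigenvalue estimate]
{A reflection proof of Hansmann's eigenvalue estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Hansmann's inequality
$$ \sum_{\lambda \in \sigma_d(B)} \dist(\lambda,\overline{\num}(A))^p
   \leq \|B-A\|_{\Sp}^p, \quad p \geq 1,$$
for arbitrary bounded Hilbert space operators $A,B$ with $B-A\in\Sp$. The proof
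is an induction whose step uses one eigenvector, one reflection and the triangle
inequality.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Weyl, the eigenvalues of a compact operator $K$ on a complex
separable Hilbert space $\hil$ are $p$-summable whenever its singular values
$s_k(K)$ are. More precisely,
$$ \sum_k |\lambda_k(K)|^p \leq \sum_k s_k(K)^p =: \|K\|_{\Sp}^p . $$
The operators for which the right-hand side is finite form the Schatten class
$\Sp$. This note concerns an extension of Weyl's inequality in which $K$ is added
to an arbitrary bounded operator $A$, and the eigenvalues of the sum are measured
by their distance from the numerical range
$$ \num(A)=\{\langle Af,f\rangle : f\in\hil,\ \|f\|=1\}. $$
We write $\sigma(B)$ for the spectrum of $B$ and $\sigma_d(B)$ for the set of its
isolated eigenvalues of finite algebraic multiplicity. Sums over $\sigma_d(B)$
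always take this multiplicity into account.

\begin{thm}[Hansmann, \cite{H11} Theorem 2.1]\label{thm:H}
If $A,B$ are bounded operators on $\hil$ and $B-A\in\Sp$ for some $p\geq1$, then
\begin{equation}\label{eq:H}
 \sum_{\lambda\in\sigma_d(B)}\dist(\lambda,\overline{\num}(A))^p
 \leq \|B-A\|_{\Sp}^p .
\end{equation}
\end{thm}

Earlier results give (\ref{eq:H}) with $\sigma(A)$ in place of
$\overline{\num}(A)$, but restrict the operators. Kato \cite{Kato} treats
selfadjoint $A,B$ and $p\geq1$, and Bouldin \cite{Bouldin} treats normal $A,B$ and
$p\geq2$. The absence of such restrictions makes Theorem \ref{thm:H} applicable to
Jacobi and Schr\"odinger operators with complex coefficients, see \cite{H11} and
the survey \cite{DHK}.

The simplest proof of Theorem \ref{thm:H} that we know of in the literature is the
original one, which follows Bouldin and is extended to Lorentz ideals in
\cite{H17}, Section 4. It is a short deduction from two quoted results. The first
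is Schur's lemma, which orthogonalizes the Jordan chains of all discrete
eigenvalues and so produces an orthonormal sequence on which $B$ is triangular.
The second is the variational formula
\begin{equation}\label{eq:var}
 \|K\|_{\Sp}^p=\sup \sum_n|\langle Ke_n,f_n\rangle|^p ,
\end{equation}
in which $\{e_n\}$ and $\{f_n\}$ range over all orthonormal sequences.

Our purpose is to give a proof that needs neither of them. We apply induction to
the inequality itself. An eigenvector of $B$ is split off, and both operators are
compressed to its orthogonal complement. This keeps the remaining eigenvalues and
does not enlarge the numerical range. Averaging $B-A$ with its mirror image shows
that the right-hand side of (\ref{eq:H}) drops by at least the contribution of the
eigenvalue removed.

Both devices are classical. Splitting off an eigenvector (deflation) is also the
step behind the textbook proof of Schur's triangularization of a matrix. Writing a
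block diagonal part (a pinching) as an average of unitary conjugates goes back at
least to Davis \cite{Davis}, see also Bhatia \cite{Bhatia}. We contribute only the
observation that one use of each closes an induction for (\ref{eq:H}). As the
original deduction takes just a few lines once its two lemmas are granted, the
saving consists in doing without these lemmas and their proofs.

\section{The estimate for finitely many eigenvalues}\label{sec:estimate}

For a bounded operator $B$ and $\mu\in\mc$ let
$$ R_\mu(B)=\bigcup_{k\geq1}\Ker (B-\mu)^k $$
be the root space. If $\mu\in\sigma_d(B)$, its dimension is the algebraic
multiplicity of $\mu$. We call a finite sequence $\lambda_1,\ldots,\lambda_n$ an
\emph{eigenvalue list} of $B$ if each $\mu\in\mc$ occurs in it at most
$\dim R_\mu(B)$ times.

\begin{thm}\label{thm:list}
Let $p\geq1$ and let $A,B$ be bounded operators on $\hil$ with $B-A\in\Sp$. Then
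every eigenvalue list $\lambda_1,\ldots,\lambda_n$ of $B$ satisfies
\begin{equation}\label{eq:list}
 \sum_{j=1}^n\dist(\lambda_j,\num(A))^p\leq\|B-A\|_{\Sp}^p .
\end{equation}
\end{thm}

A set and its closure have the same distance function, so every finite partial sum
in (\ref{eq:H}) is of the form estimated in (\ref{eq:list}). Thus Theorem
\ref{thm:list} contains Theorem \ref{thm:H}. It is proved in Section
\ref{sec:proof}.

\begin{rem}
The only result on Schatten classes that we quote is that $\Sp$ is a normed space
for $p\geq1$, see \cite{Simon} Chapter 2. That is, if $K,L\in\Sp$, then
$K+L\in\Sp$ and
\begin{equation}\label{eq:triangle}
 \|K+L\|_{\Sp}\leq\|K\|_{\Sp}+\|L\|_{\Sp}.
\end{equation}
This is also the only place where the condition $p\geq1$ enters. The condition
cannot be dropped, see \cite{H11} Example 2.1.
\end{rem}

\begin{rem}
Textbooks often deduce (\ref{eq:triangle}) from (\ref{eq:var}). To show that the
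induction does not depend on (\ref{eq:var}) in this indirect way either, we explain
in the Appendix how to replace (\ref{eq:triangle}) by Pythagoras' theorem and a
one-line scalar estimate.
\end{rem}

The induction works because the numerical range, unlike the spectrum, cannot grow
under compression. The following matrices, which also appear in \cite{H13}, show
the difference.

\begin{ex}
On $\mc^2$ let
$$ A=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
   B=\begin{pmatrix}0&1\\0&0\end{pmatrix}. $$
The compression of $A$ to the orthogonal complement of the eigenvector $(1,0)^T$ of
$B$ is the number $0$. It lies in $\num(A)=[-1,1]$, but not in
$\sigma(A)=\{-1,1\}$. Indeed, $\sum_{\lambda\in\sigma_d(B)}\dist(\lambda,\sigma(A))^p=2$,
whereas $\|B-A\|_{\Sp}^p=1$.
\end{ex}

\section{Proof}\label{sec:proof}

\subsection*{Proof of Theorem \ref{thm:list}}
We use induction on $n$, for all $\hil$, $A$ and $B$ at once. For $n=0$ the sum is
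empty. Let $n\geq1$ and choose a unit vector $e$ with $Be=\lambda_1e$. With respect
to $\hil=\mc e\oplus e^\perp$ write
\begin{equation}\label{eq:blocks}
 A=\begin{pmatrix}a&\ast\\ \ast&A'\end{pmatrix},\qquad
 B=\begin{pmatrix}\lambda_1&\ast\\0&B'\end{pmatrix}.
\end{equation}
Then $a=\langle Ae,e\rangle\in\num(A)$ and $\num(A')\subset\num(A)$.

The orthogonal projection $Q:\hil\to e^\perp$ satisfies $QB=B'Q$, so it maps
$R_\mu(B)$ into $R_\mu(B')$. Its kernel is the line $\mc e$, and $e\in R_\mu(B)$
only for $\mu=\lambda_1$. Hence $\dim R_\mu(B')\geq\dim R_\mu(B)$ for
$\mu\neq\lambda_1$, while at $\mu=\lambda_1$ at most one dimension is lost.
Therefore $\lambda_2,\ldots,\lambda_n$ is an eigenvalue list of $B'$. (If
$e^\perp=\{0\}$, this list is empty.)

Put $K=B-A$ and let $U=(-1)\oplus I$ be the reflection in $e^\perp$. Conjugation by
$U$ changes the sign of the off-diagonal blocks, so
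$$ \tfrac12(K+UKU)=(\lambda_1-a)\oplus(B'-A'). $$
The operator $UKU$ has the same singular values as $K$, and the singular values of
an orthogonal sum are those of its summands taken together. By (\ref{eq:triangle})
we thus have $B'-A'\in\Sp$ and
\begin{align*}
 \|K\|_{\Sp}^p
 &\geq |\lambda_1-a|^p+\|B'-A'\|_{\Sp}^p\\
 &\geq |\lambda_1-a|^p+\sum_{j=2}^n\dist(\lambda_j,\num(A'))^p
 \;\geq\;\sum_{j=1}^n\dist(\lambda_j,\num(A))^p,
\end{align*}
the second inequality being the induction hypothesis. \qed

\section{Appendix}

The proof above is complete as it stands. Here we show that the same induction
yields Theorem \ref{thm:list} without (\ref{eq:triangle}), directly from the
singular value decomposition.

\begin{prop}\label{prop:g}
Let $p>0$, let $A,B$ be bounded operators on $\hil$, and let $\{g_k\}$ be a finite
or countable family in $\hil$ such that
\begin{equation}\label{eq:g}
 |\langle(B-A)f,f\rangle|^p\leq\sum_k|\langle f,g_k\rangle|^2
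 \qquad\text{whenever } \|f\|=1.
\end{equation}
Then every eigenvalue list $\lambda_1,\ldots,\lambda_n$ of $B$ satisfies
$$ \sum_{j=1}^n\dist(\lambda_j,\num(A))^p\leq\sum_k\|g_k\|^2 .$$
\end{prop}

\begin{proof}
The case $n=0$ is trivial. For $n\geq1$ take $e,a,A',B'$ and $Q$ as in Section
\ref{sec:proof}. Restricting (\ref{eq:g}) to $f\in e^\perp$ shows that it holds for
$A',B'$ and the vectors $Qg_k$. By (\ref{eq:g}) for $f=e$ and the induction
hypothesis,
\begin{align*}
 \sum_{j=1}^n\dist(\lambda_j,\num(A))^p
 &\leq|\lambda_1-a|^p+\sum_{j=2}^n\dist(\lambda_j,\num(A'))^p\\
 &\leq\sum_k\left(|\langle e,g_k\rangle|^2+\|Qg_k\|^2\right)
 =\sum_k\|g_k\|^2. \qedhere
\end{align*}
\end{proof}

Now let $p\geq1$ and $K=B-A\in\Sp$. Write $K=\sum_k s_k\langle\cdot,u_k\rangle v_k$
with $s_k=s_k(K)$ and orthonormal families $\{u_k\},\{v_k\}$. For a unit vector $f$
the numbers $w_k=\frac12(|\langle f,u_k\rangle|^2+|\langle f,v_k\rangle|^2)$ have
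sum at most $1$. The inequality $xy\leq\frac12(x^2+y^2)$ and H\"older's inequality
therefore give
\begin{equation}\label{eq:point}
 |\langle Kf,f\rangle|^p\leq\Big(\sum_k s_kw_k\Big)^p\leq\sum_k s_k^pw_k .
\end{equation}
This is (\ref{eq:g}) for the family of all vectors $(s_k^p/2)^{1/2}u_k$ and
$(s_k^p/2)^{1/2}v_k$. Their squared norms add up to $\|K\|_{\Sp}^p$, so Proposition
\ref{prop:g} gives (\ref{eq:list}).

\begin{rem}
Estimate (\ref{eq:point}) is not new. Its right-hand side equals
$\frac12\langle(|K|^p+|K^*|^p)f,f\rangle$, where $|K|=(K^*K)^{1/2}$, and in this
form it is familiar from bounds on the numerical radius, see El-Haddad and Kittaneh
\cite{EK}. The same convexity argument underlies the usual proof of (\ref{eq:var}).
\end{rem}

\end{document}
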